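\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\title[Twisted $K$-theory in rank two]{Twisted $K$-theory of rank-two Lie groups from one Mayer--Vietoris sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, uniform proof of the Braun--Douglas theorem for
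$\SU(3)$, $\Sp(2)$ and $G_2$: for a twisting $h>0$, the twisted
$K$-homology is cyclic in each degree, of order $h/\gcd(h,y)$ with
$y=2,6,60$ respectively. Deleting two conjugacy classes leaves $K_0$
unchanged, and the remaining space is handled by one Mayer--Vietoris
sequence. The order then follows from the binomial theorem and Weyl's
dimension formula.
\end{abstract}

\maketitle

\section{Introduction}

The twisted $K$-groups of a compact Lie group $G$ are expected to
classify D-brane charges in the Wess--Zumino--Witten model on $G$, and
the first predictions of their values came from physics
\cite{FS,MMS,BDR}. For $G$ simple and simply connected they were
calculated by Hopkins (for $\SU(n)$, as reported in \cite{MMS}), Braun
\cite{Br} and Douglas \cite{Do1}. Rosenberg \cite{Ro} later looked for
a more direct argument and gave one for the three groups of rank two.
Here we prove the same rank-two theorem, for every positive twisting and
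at every prime, by a considerably shorter route.

Section~\ref{sec:tools} states the theorem, compares the known proofs,
and lists the general properties of twisted $K$-theory that we use.
Section~\ref{sec:rank2} contains the calculation. It treats the three
groups together until the last few lines, and it explains the numbers
$2$, $6$, $60$: each is $\lcm(1,\dots,d)$, where $d$ is the complex
dimension of a partial flag manifold of $G$. Section~\ref{sec:SO5}
draws a consequence for $\SO(5)$, which corrects a statement in
\cite{Ro}.

\section{Background and tools}\label{sec:tools}

Let $G$ be a compact, simply connected, simple Lie group of rank two,
and identify $H^3(G;\bZ)$ with $\bZ$. Let $d+1$ be the number of
positive roots and put $y=\lcm(1,\dots,d)$:
\[
\begin{array}{c|ccc}
G&\SU(3)&\Sp(2)&G_2\\ \hline
d&2&3&5\\
y&2&6&60
\end{array}
\]
The result to be proved combines Theorems 8, 12, 14 and 15 of
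\cite{Ro}.

\begin{theorem}[Braun--Douglas theorem in rank two]\label{thm:main}
For every $h>0$ and every $j$, the groups $K_j(G,h)$ and $K^j(G,h)$ are
cyclic of order
\[
c=\frac{h}{\gcd(h,y)}.
\]
\end{theorem}

Braun's proof \cite{Br} uses the Freed--Hopkins--Teleman theorem, a
complete intersection presentation of the Verlinde ring, and an
equivariant K\"unneth spectral sequence. Douglas \cite{Do1} uses the
Rothenberg--Steenrod spectral sequence, presentations of the rings
$K_\bullet(\Omega G)$, Tate resolutions, and Bott's generating
varieties. Rosenberg \cite{Ro} expresses the differentials of a Segal
spectral sequence through twisted Hurewicz maps. He computes these one
prime at a time, using homotopy groups of $S^3$ and of $G$ and the
Adams and Adams--Novikov spectral sequences. None of this is needed
below.

We do borrow several ideas. Covering $G$ by neighborhoods of conjugacy
classes is the standard way to compute its \emph{equivariant} twisted
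$K$-theory \cite{Fr,KM,FHT,Me,Do2}. Douglas \cite{Do1} obtains
relations by evaluating powers of a line bundle on flag manifolds. The
integers $D(h,t)$ of Section~\ref{sec:order} are the dimensions
attached to ``boundary weights'' by Bouwknegt, Dawson and Ridout
\cite{BDR}, who proposed the closed formula for $c$ for general $G$.
The binomial coefficients occur for $\SU(n)$ in
\cite[Appendix C]{MMS}. Our contribution is to reduce the
nonequivariant problem directly to a cover by two sets
(Propositions~\ref{prop:delete} and~\ref{prop:MV}), and to get the
lower bound on the order from the dimension of a flag manifold
(Proposition~\ref{prop:order}).

Cohomology has integer coefficients unless otherwise stated, and
$K$-groups are indexed modulo $2$. For $\tau\in H^3(Y)$, we write
$K_\bullet(Y,\tau)$ for the homology of $Y$ with coefficients in the
bundle of $K$-theory spectra classified by $\tau$, as in
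\cite[\S2.1]{Do1}. It is homotopy invariant even for noncompact $Y$.
We use the following standard facts, for spaces of the homotopy type of
finite complexes.

\begin{enumerate}
\item[(A)] \emph{Mayer--Vietoris.} Let $Y=Y_0\cup Y_1$ be an open
cover, $i_k\colon Y_0\cap Y_1\to Y_k$ the inclusions, and $M$ a line
bundle on $Y_0\cap Y_1$. Gluing the trivial twistings on $Y_0$ and
$Y_1$ by $M$ gives a twisting $\tau$. Up to a conventional sign its
class is $\delta c_1(M)$, where $\delta$ is the Mayer--Vietoris
coboundary. The sequence
\begin{multline*}
\qquad K_0(Y_0\cap Y_1)\to K_0(Y_0)\oplus K_0(Y_1)\\
\to K_0(Y,\tau)\to K_1(Y_0\cap Y_1)\qquad
\end{multline*}
is exact, and its first map is
$x\mapsto(i_{0*}(M\cap x),\,-i_{1*}x)$.

\item[(B)] \emph{Duality.} Let $Y$ be a closed spin$^c$ manifold of
even dimension and $C\subseteq Y$ a finite disjoint union of closed
oriented submanifolds, possibly $C=Y$. Then
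\[
K_j(Y,Y\smallsetminus C;\tau)\cong K^j(C,-\tau|_C).
\]
This combines excision, the Thom isomorphism \cite{CW} and Poincar\'e
duality \cite{Tu}.

\item[(C)] \emph{Universal coefficients} \cite{RS}. The twisted
$K$-groups are finitely generated, and there is a short exact sequence
with middle term $K^j(Y,\tau)$, subgroup $\Ext(K_{j-1}(Y,\tau),\bZ)$
and quotient $\Hom(K_j(Y,\tau),\bZ)$.

\item[(D)] \emph{Rational vanishing.} If cup product with $\tau$ is an
acyclic differential on $H^\bullet(Y;\bQ)$, then
$K^\bullet(Y,\tau)\otimes\bQ=0$. Indeed, up to sign it is $d_3$ in the
rational Atiyah--Hirzebruch spectral sequence \cite{AS}.

\item[(E)] \emph{Push-forward} \cite{CW}. Let $f\colon E\to Y$ be a
smooth bundle of closed manifolds whose fibers form a family of complex
manifolds. There is a map
$f_!\colon K^j(E,f^*\tau)\to K^j(Y,\tau)$ with
$f_!f^*a=a\cdot f_!(1)$. In the untwisted case $f_!$ is the index of
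the fiberwise Dolbeault complex.
\end{enumerate}

Two quick consequences will be needed.

\begin{lemma}\label{lem:finite}
For $h\ne0$, the groups $K_j(G,\pm h)$ and $K^j(G,\pm h)$, $j=0,1$,
are finite and mutually isomorphic.
\end{lemma}

\begin{proof}
The ring $H^\bullet(G;\bQ)$ is an exterior algebra, and $h$ can be
taken as one of its generators. So by (C) and (D) all the groups are
finite, and $K^j(G,h)\cong K_{j-1}(G,h)$. Since $G$ is parallelizable
and has even dimension, (B) gives $K_j(G,h)\cong K^j(G,-h)$. Finally,
the inversion map of $G$ pulls $h$ back to $-h$.
\end{proof}

Fix a maximal torus $T\subset G$. The next argument is the form of the
splitting principle due to Atiyah \cite{At}.

\begin{lemma}\label{lem:split}
Let $H\subseteq G$ be a closed connected subgroup containing $T$. For
every $\tau\in H^3(G/H)$, the group $K^1(G/H,\tau)$ vanishes and
$K^0(G/H,\tau)$ is torsion-free.
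\end{lemma}

\begin{proof}
The fiber of $f\colon G/T\to G/H$ is the complex flag manifold $H/T$,
and $\chi(H/T,\cO)=1$. So $f_!(1)$ has rank one and is a unit of
$K^0(G/H)$. By (E), $f^*$ embeds $K^j(G/H,\tau)$ in
$K^j(G/T,f^*\tau)$. But $G/T$ has only even-dimensional cells. Hence
$f^*\tau=0$, $K^1(G/T)=0$, and $K^0(G/T)$ is free.
\end{proof}

\section{Twisted $K$-theory of the rank-two groups}\label{sec:rank2}

By Lemma~\ref{lem:finite}, it is enough to show that
$K_0(G,h)\cong\bZ/c$.

\subsection{Deleting two conjugacy classes}

We recall the description of the conjugacy classes of $G$; see
\cite[\S3]{Me}. The closed fundamental alcove $\Delta$ is a triangle
with vertices $0,v_1,v_2$. The edge $F=[v_1,v_2]$ lies on the line
$\theta=1$, where $\theta$ is the highest root. Each element of $G$ is
conjugate to $\exp\xi$ for exactly one $\xi\in\Delta$, and this defines
a continuous map $q\colon G\to\Delta$. Its fibers are
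$q^{-1}(\xi)=G/G_\xi$, where $G_\xi$ is the centralizer of $\exp\xi$.
The group $G_\xi$ is connected, contains $T$, and has as its roots
those $\gamma$ with $\gamma(\xi)\in\bZ$. It therefore depends only on
the open face containing $\xi$, and it grows on passing to the boundary
of that face.

Put
\[
C_i=q^{-1}(v_i),\qquad U=G\smallsetminus(C_1\cup C_2).
\]

\begin{proposition}\label{prop:delete}
The inclusion $U\subset G$ induces isomorphisms $H^3(G)\cong H^3(U)$
and, for $h\neq0$, $K_0(U,h)\cong K_0(G,h)$.
\end{proposition}

\begin{proof}
Each $C_i=G/G_{v_i}$ is simply connected, hence orientable. Two walls
of $\Delta$ meet at $v_i$, so $G_{v_i}$ has at least four roots. Thus
$C_i$ has codimension $\dim G_{v_i}\ge6$, which gives the claim about
$H^3$.

Next consider the exact sequence
\[
K_1(G,U;h)\to K_0(U,h)\to K_0(G,h)\to K_0(G,U;h).
\]
By (B) and Lemma~\ref{lem:split}, the first group is zero and the last
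is torsion-free. Since $K_0(G,h)$ is finite, the last map is zero.
\end{proof}

\subsection{The Mayer--Vietoris sequence}

Write $\Delta^\circ$ and $F^\circ$ for the open triangle and the open
edge. Then $U$ is the union of the open sets
\[
U_0=q^{-1}(\Delta\smallsetminus F),\qquad
U_1=q^{-1}(\Delta^\circ\cup F^\circ),
\]
and $U_0\cap U_1\cong G/T\times\Delta^\circ$. Fix $\xi_1\in F^\circ$
and put $\xi_0=0$. The homotopy
\[
g\exp(\eta)g^{-1}\longmapsto g\exp\bigl((1-r)\eta+r\xi_k\bigr)g^{-1},
\qquad 0\le r\le1,
\]
is well defined on $U_k$, because the centralizer does not shrink along
the segment from $\eta$ to $\xi_k$. It contracts $U_0$ to a point, and
it retracts $U_1$ onto $G/H$, where $H=G_{\xi_1}$ has roots
$\pm\theta$. Up to homotopy, the diagram
$U_0\leftarrow U_0\cap U_1\to U_1$ is therefore
\[
\mathrm{pt}\longleftarrow G/T\overset{\pi}{\longrightarrow}G/H,
\]
where $\pi$ is the projection, with fiber $H/T=\bC\bP^1$.

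We have now finished with the alcove. Choose a new system of positive
roots in which the long root $\alpha=\theta$ is simple, and let $\beta$
be the other simple root. This makes $G/T$ a complex manifold of
dimension $d+1$, with two holomorphic $\bC\bP^1$-bundle projections:
$\pi$, belonging to $\alpha$, and $\pi'\colon G/T\to X$, belonging to
$\beta$. Let $\cO(s,t)$ be the homogeneous line bundle of degree $s$ on
the fibers of $\pi$ and degree $t$ on the fibers of $\pi'$. The Chern
classes of these bundles make up $H^2(G/T)\cong\bZ^2$. The bundle
$\cO(0,1)$ is pulled back from $G/H$, and
\[
L=\cO(1,0)
\]
is pulled back from $X$, which has complex dimension $d$.

\begin{proposition}\label{prop:MV}
For $h>0$ we have $K_0(G,h)\cong\bZ/I$, where
\[
I=\{\langle L^h,x\rangle : x\in K_0(G/T),\ \pi_*x=0\}
\]
and $\langle\ ,\ \rangle$ is the Kronecker pairing.
\end{proposition}

\begin{proof}
The Mayer--Vietoris sequence in ordinary cohomology contains
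\[
H^2(G/H)\overset{\pi^*}{\longrightarrow}H^2(G/T)
\overset{\delta}{\longrightarrow}H^3(U)\longrightarrow H^3(G/H)=0.
\]
The image of $\pi^*$ consists of the classes $c_1(\cO(0,t))$. So
$\delta c_1(L)$ generates $H^3(U)$, which is $H^3(G)$ by
Proposition~\ref{prop:delete}. Gluing by $L^h$ thus gives the
restriction to $U$ of the twisting $\pm h$. The sign is immaterial by
Lemma~\ref{lem:finite}.

Since $K_1(G/T)=0$, (A) and Proposition~\ref{prop:delete} identify
$K_0(G,h)$ with the cokernel of
\[
K_0(G/T)\longrightarrow\bZ\oplus K_0(G/H),\qquad
x\longmapsto\bigl(\langle L^h,x\rangle,\,-\pi_*x\bigr).
\]
Poincar\'e duality turns $\pi_*$ into $\pi_!$. This map is surjective
by (E), since $\pi_!(1)=1$. The cokernel is therefore generated by the
summand $\bZ$, and the image of the displayed map meets that summand
exactly in $I$.
\end{proof}

\subsection{The order of the cyclic group}\label{sec:order}

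We use the Riemann--Roch form of Weyl's dimension formula \cite{Bo}.
For all $s,t\in\bZ$,
\[
D(s,t):=\chi\bigl(G/T,\cO(s-1,t-1)\bigr)=\prod\frac{is+jt}{i+j},
\]
where the product runs over the positive coroots
$i\alpha^\vee+j\beta^\vee$. Because $\alpha$ is long, the pairs $(i,j)$
are the first $d+1$ members of the list
\[
(1,0),\quad(0,1),\quad(1,1),\quad(2,1),\quad(3,1),\quad(3,2).
\]
Thus $D(h,t)=(h/y)\,R(t)$, where
\begin{equation}\label{eq:R}
R(t)=\begin{cases}
t(h+t)&\text{for }\SU(3),\\
t(h+t)(2h+t)&\text{for }\Sp(2),\\
t(h+t)(2h+t)(3h+t)\bigl(\tfrac{3h}{2}+t\bigr)&\text{for }G_2.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:order}
The ideal $I$ is generated by $c=h/\gcd(h,y)$.
\end{proposition}

\begin{proof}
Write $I=m\bZ$ with $m\ge0$.

\emph{First, $c$ divides $m$.} The bundle $L$ comes from a manifold of
complex dimension $d$, so $(L-1)^{d+1}=0$ in $K^0(G/T)$. If $\pi_*x=0$,
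then $\langle1,x\rangle=0$, and hence
\[
\langle L^h,x\rangle=\sum_{k=1}^{d}\binom hk\bigl\langle(L-1)^k,x\bigr\rangle .
\]
For $1\le k\le d$ we have $k\mid y$ and
$k\binom hk=h\binom{h-1}{k-1}$. So $h$ divides $y\binom hk$, which says
that $c$ divides $\binom hk$.

\emph{Second, $m$ divides $c$.} The line bundle of degree $-1$ on
$\bC\bP^1$ has no cohomology. Consequently $\pi_*$ kills the classes
\[
L^{-1}\cap[\bC\bP^1]\qquad\text{and}\qquad\cO(-1,t-1)\cap[G/T],
\]
where $\bC\bP^1$ is a fiber of $\pi$, the brackets denote holomorphic
fundamental classes, and $t$ is any integer. Pairing these classes with
$L^h$ gives $\chi(\bC\bP^1,\cO(h-1))=h$ and $D(h,t)$. So $m$ divides
$h$ and every $D(h,t)$.

It remains to show that $\nu_p(m)\le\nu_p(c)$ for each prime $p$
dividing $h$, where $\nu_p$ is the $p$-adic valuation. For $t=\pm1$,
every factor in \eqref{eq:R} is a $p$-adic unit, with one exception:
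the last factor for $G_2$, when $p=2$ and $h\equiv2\pmod4$. Outside
this case,
\[
\nu_p(m)\le\nu_p(D(h,1))=\nu_p(h)-\nu_p(y)\le\nu_p(c).
\]
In the exceptional case $3h/2$ is odd, so we can choose $t=\pm1$ with
$3h/2+t\equiv2\pmod4$. Then $\nu_2(D(h,t))=1-2+1=0$, and $m$ is odd.
\end{proof}

Lemma~\ref{lem:finite} and Propositions~\ref{prop:MV}
and~\ref{prop:order} together prove Theorem~\ref{thm:main}.

\begin{remark}
The proof also shows that the class of a point generates $K_0(G,h)$.
The argument is special to rank two. In higher rank the boundary of the
face opposite $0$ is no longer finite, so $U$ would be the complement
of a continuous family of conjugacy classes, and the proof of
Proposition~\ref{prop:delete} would not apply.
\end{remark}

\section{A non-simply connected case}\label{sec:SO5}

The double covering $\Sp(2)\to\PSp(2)\cong\SO(5)$ induces an
isomorphism on $H^3$ \cite[Theorem 1]{MR}, so we may write $h$ for
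corresponding twistings of the two groups.

\begin{corollary}\label{cor:SO5}
If $h>0$ is not divisible by $4$, then $K_j(\PSp(2),h)$ is cyclic of
order $h/\gcd(h,6)$ for every $j$.
\end{corollary}

\begin{proof}
Consider the homotopy fibration $\Sp(2)\to\PSp(2)\to B(\bZ/2)$.
Filtering the base by skeleta gives a convergent spectral sequence
\[
H_a\bigl(\bZ/2;\,K_b(\Sp(2),h)\bigr)\Longrightarrow K_{a+b}(\PSp(2),h).
\]
By Theorem~\ref{thm:main} the coefficient groups have odd order, so
only the column $a=0$ is nonzero. The action of $\bZ/2$ on them is
trivial. Indeed, translation by $-1$ is homotopic to the identity, and
its lift to the twisting is unique up to homotopy because
$H^2(\Sp(2))=0$. Hence $K_j(\PSp(2),h)\cong K_j(\Sp(2),h)$.
\end{proof}

This agrees with \cite[Theorem 17]{Ro} for odd $h$, and at odd primes.
For $h\equiv2\pmod4$, however, that theorem asserts a $2$-primary part
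$(\bZ/2)^4$, whereas Corollary~\ref{cor:SO5} shows that the $2$-primary
part is zero. The argument in \cite{Ro} identifies twisted and
untwisted $K$-homology modulo $2$ whenever $h$ is even, and this is not
valid in general. For example, $K_\bullet(\Sp(2),2)=0$, while the
untwisted $K$-homology of $\Sp(2)$ modulo $2$ is nonzero.

\end{document}
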